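# A short proof of the information stabilization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graves and Wong proved that, for any input to a discrete memoryless channel, conditioning on a random variable with polynomially many values makes the self-information of the output concentrate around its entropy. We give a short, self-contained proof. The stabilizing variable is one explicit function of the input and the message, rounded. The theorem then follows from Markov's and Jensen's inequalities applied to four random variables of mean at most one. The proof also removes the exceptional set and a logarithmic factor, and the number of values no longer depends on the blocklength.

## 1. Introduction

### Setting

Logarithms are to base 2, and all random variables are discrete. The input and output alphabets $\mathcal X,\mathcal Y$ are finite, with $a=|\mathcal X|$ and $b=|\mathcal Y|\ge2$. Different output alphabets can be embedded in the largest one.

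The input $X\in\mathcal X^n$ and the messages $M_1,\dots,M_l$ have an arbitrary joint law. For $i\le k$, the output $Y_i\in\mathcal Y^n$ comes from a memoryless channel $W_i$. That is, given $X=x$ and the messages, it has law
$$W_i^n(y|x)=\prod_{t=1}^nW_i(y_t|x_t).$$

Call a random variable $U$ *admissible* if $(U,M_1,\dots,M_l)-X-Y_i$ is a Markov chain for every $i$. Its set of values of positive probability is $\mathcal U$, and similarly for other auxiliary variables. For an output $Y$ and a message $M$, write
$$h(u)=-\log p(u),\qquad h(y|m,u)=-\log p(y|m,u),\qquad H_u(Y|M)=\mathbb E_u\,h(Y|M,u).$$
Here $\mathbb P_u$ and $\mathbb E_u$ denote probability and expectation given $U=u$. Constants in $O(\cdot)$ depend only on $a$ and $b$.

### The known result

**Theorem** (information stabilizing partitions; Graves and Wong [1, Theorem 11]). *Let $n\ge27$ and $\frac{\log n}{n}<\alpha<\frac1{8\ln2}$. There are a function $V$ of $(X,M_1,\dots,M_l)$ with $|\mathcal V|\le(2n^3\log b)^{lk}$ and a number $\delta=O(\sqrt\alpha\log\frac1\alpha)$ with the following property. For every admissible $U$ that determines $V$, and all $i,j$,*
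$$\mathbb P_u\Big(\big|h(Y_i|M_j,u)-H_u(Y_i|M_j)\big|>n\delta+3h(u)\Big)<4\cdot2^{-n\alpha}$$
*for all $u$ outside a set of probability at most $2^{-(n/2)\log(n/8)}$.*

This theorem grew out of [2, 3], and it is used in converses for wiretap channels and authentication [1, 4]. The only earlier proof I know is that of [1, Sections V–VI and appendices]. It has five stages:

1. Compare minimum image sizes using the blowing-up lemma.
2. Slice the entropy spectrum and analyse minimum quasi-images, to extract one stable set of inputs with probability at least about $(\log n)/n$.
3. Repeat the extraction about $n^2$ times, leaving an exceptional remainder.
4. Do this for each value of the message, and refine the partitions so that their centres agree.
5. Use a separate lemma to move the centre to the entropy.

### What is new

**Theorem 1.** *Let $n\ge1$ and $0<\alpha\le1$. There is a function $V$ of $(X,M_1,\dots,M_l)$ with $|\mathcal V|\le\alpha^{-lk}$ and the following property. For every admissible $U$ that determines $V$, all $i,j$, and every $u\in\mathcal U$,*
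$$\mathbb P_u\Big(\big|h(Y_i|M_j,u)-H_u(Y_i|M_j)\big|>3bn\sqrt\alpha+h(u)\Big)<4\cdot2^{-n\alpha}.\tag{1}$$

In the Graves–Wong range we have $1/\alpha<n$ and $\log(1/\alpha)>2$. So Theorem 1 contains their theorem, with $\delta=3b\sqrt\alpha$ and an empty exceptional set.

The whole proof is in Sections 2 and 3. It replaces the five stages by one elementary lemma and one direct computation. The only outside facts it uses are the AM–GM, Minkowski, Jensen and Markov inequalities. In particular, it quotes no concentration theorem.

Section 4 shows that the same computation gives the all-channel form [1, Corollary 15] used in applications. Section 5 shows that the order $\sqrt\alpha$ and the coefficient of $h(u)$ in (1) are optimal.

### Credit

Replacing blowing-up by smoothing, with an operator that does not depend on the channel input, is an idea of Liu, van Handel and Verdú [5]. Graves and Wong suggested that it might improve their error term [1, Remark 7].

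The inequality in Lemma 2 is not new: it follows from the reverse hypercontractivity theorem of Mossel, Oleszkiewicz and Sen [6], which extends Borell's [7]. We prove it directly, by an induction in the style of Talagrand [8]. Concentration of the output log-probability given the input was used for good codes by Polyanskiy and Verdú [9]. Applying Markov's inequality to likelihood ratios is standard in information-spectrum theory [10].

The contribution here is the explicit stabilizing variable (3) and the argument that derives the theorem from it.

## 2. A smoothing inequality

Fix $0<\theta\le1$ and put $\lambda=\theta/2$. Let $d$ be Hamming distance. For a function $g\ge0$ on $\mathcal Y^n$, in any dimension $n$, define
$$Sg(y)=\sum_z\theta^{d(y,z)}g(z).$$
If $g$ is not identically zero, then $Sg>0$ everywhere. Given a probability measure $\mu$, write $\|g\|_s=(\mathbb E_\mu g^s)^{1/s}$ for $s=\pm\lambda$.

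**Lemma 2.** *For every product probability measure $\mu$ on $\mathcal Y^n$ and every nonzero $g\ge0$,*
$$\|g\|_\lambda\le\|Sg\|_{-\lambda}.$$

*Proof.* Let $n=1$. Scale $g$ so that $\sum_zg(z)=1$. Then $Sg=\theta+(1-\theta)g$. For $0<t\le1$ and $s=\theta+(1-\theta)t$, weighted AM–GM gives $s\ge t^{1-2\lambda}$, and hence $s^{1+\lambda}\ge t^{1-\lambda}$. Therefore
$$\frac{d}{dt}\big(t^\lambda+s^{-\lambda}\big)=\lambda\big(t^{\lambda-1}-(1-\theta)s^{-\lambda-1}\big)\ge0 .$$
So on $[0,1]$ the function $t^\lambda+s^{-\lambda}$ is at most $2$, its value at $t=1$. Thus $\mathbb E_\mu g^\lambda$ and $\mathbb E_\mu(Sg)^{-\lambda}$ have sum at most 2. Their product is then at most 1, which is the claim.

Let $n>1$. For $c\in\mathcal Y$ put $G(c)=\|g(\cdot,c)\|_\lambda$, the norm being over the first $n-1$ coordinates. If $G\equiv0$ there is nothing to prove. Otherwise apply the induction hypothesis, and then Minkowski's inequality, which for $0<\lambda\le1$ says that $\|\cdot\|_\lambda$ is superadditive on nonnegative functions:
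$$\|(Sg)(\cdot,c)\|_{-\lambda}\ \ge\ \Big\|\sum_{c'}\theta^{d(c,c')}g(\cdot,c')\Big\|_\lambda\ \ge\ \sum_{c'}\theta^{d(c,c')}G(c')=SG(c).$$
Taking $\|\cdot\|_{-\lambda}$ over $c$ and using the case $n=1$ gives
$$\|Sg\|_{-\lambda}\ge\|SG\|_{-\lambda}\ge\|G\|_\lambda=\|g\|_\lambda.\qquad\square$$

## 3. Proof of Theorem 1

It suffices to treat one message $M$ and one channel $W$, with output $Y$. In general, let $V$ be the tuple of the $lk$ variables built for the pairs $(M_j,W_i)$. Any $U$ that determines the tuple determines each entry.

**The construction.** Take $\theta=\sqrt\alpha$ and $\lambda=\theta/2$. Let $p_m(y)=\mathbb P(Y=y\mid M=m)$ and $q_m=Sp_m$. By the definition of $S$,
$$\theta^n\le q_m\le1,\qquad\sum_yq_m(y)=K:=\big(1+(b-1)\theta\big)^n.\tag{2}$$
With the norm taken under the product measure $W^n(\cdot|x)$, define
$$r(x,m)=-\log\|q_m\|_{-\lambda},\qquad R=r(X,M),\qquad V=\Big\lfloor\frac{R}{n\theta}\Big\rfloor.\tag{3}$$

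By (2), $0\le R\le n\log(1/\theta)$. So, with $s=1/\theta\ge1$, the variable $V$ takes at most $1+s\log s\le s^2=1/\alpha$ values. (The inequality is an equality at $s=1$, and the derivatives satisfy $\log(es)\le2s$.)

**Four variables of mean at most one.** Let $U$ be admissible and determine $V$. Fix $u\in\mathcal U$, and work under $\mathbb P_u$. Define the almost surely positive variables
$$A_1=\frac{q_M(Y)}{K\,p(Y|M,u)},\quad A_2=\big(2^Rq_M(Y)\big)^{-\lambda},\quad A_3=\big(2^Rp_M(Y)\big)^{\lambda},\quad A_4=\frac{p(u)\,p(Y|M,u)}{p_M(Y)}.$$
Each has mean at most 1:

- Given $M=m$, the mean of $A_1$ is at most $\sum_yq_m(y)/K=1$.
- Given $(X,M)=(x,m)$, the output has law $W^n(\cdot|x)$, because $U$ is admissible. So $A_2$ has conditional mean 1, by the definition of $r$.
- Under the same conditioning, $A_3$ has mean $(\|p_m\|_\lambda/\|q_m\|_{-\lambda})^\lambda\le1$, by Lemma 2.
- Since $p(u,m,y)\le p(m,y)$, we have $A_4\le p(M)/p(M|u)$. This has mean at most $\sum_mp(m)=1$.

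**Conclusion.** Let $Z=h(Y|M,u)$, so that $\mathbb E_uZ=H_u(Y|M)$. Taking logarithms in the definitions gives two identities:
$$\begin{aligned}Z-R&=\log K+\log A_1+\lambda^{-1}\log A_2,\\ R-Z&=h(u)+\log A_4+\lambda^{-1}\log A_3.\end{aligned}\tag{4}$$
By Jensen's inequality, $\mathbb E_u\log A_i\le0$ for each $i$. Hence
$$-h(u)\le\mathbb E_uZ-\mathbb E_uR\le\log K.\tag{5}$$
By Markov's inequality, $\mathbb P_u(A_i>2^{n\alpha})<2^{-n\alpha}$ for each $i$. Also $(1+\lambda^{-1})n\alpha\le3n\theta$. So, outside an event of probability less than $4\cdot2^{-n\alpha}$,
$$-h(u)-3n\theta\le Z-R\le\log K+3n\theta.\tag{6}$$
Finally, $u$ determines $V$, so $|R-\mathbb E_uR|\le n\theta$. Combine this with (5), (6) and $\log K\le2(b-1)n\theta$. Outside the same event,
$$|Z-\mathbb E_uZ|\le\log K+4n\theta+h(u)\le(2b+2)n\theta+h(u)\le3bn\sqrt\alpha+h(u).\qquad\blacksquare$$

## 4. All channels at once

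For their applications, Graves and Wong combine their theorem with two auxiliary theorems [1, Theorems 12 and 13]. The result stabilizes the messages and the outputs of all channels simultaneously. We obtain it directly from Section 3.

In this section $Y_W$ is the output of the channel $W$ from $\mathcal X$ to $\mathcal Y$, and admissibility refers to all such channels.

**Theorem 3.** *Let $0<\alpha\le1$. There is a function $V$ of $(X,M_1,\dots,M_l)$ with*
$$\log|\mathcal V|\le l\,(3b/\alpha)^{ab}\log(1/\alpha)$$
*such that the conclusion of Theorem 1 holds for every output $Y_W$, with $6b$ in place of $3b$.*

*Proof.* Let $N=\lceil2b/\alpha\rceil$, and round each channel $W$ to
$$\widetilde W(y|x)=\frac{\lceil NW(y|x)\rceil}{\sum_z\lceil NW(z|x)\rceil}.$$
There are at most $(N+1)^{ab}\le(3b/\alpha)^{ab}$ rounded channels. Let $V$ be the variable of Section 3 for this finite list. The denominator above is at most $N+b$, so $W\le(1+\alpha/2)\widetilde W$. Hence $W^n\le D\,\widetilde W^n$ with $D=2^{n\alpha}$.

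Given $W$, form $A_1,\dots,A_4$ with $p_m$, $q_m$ and $R$ computed from $\widetilde W$, but with $Y=Y_W$ and its true conditional law $p(y|m,u)$. The identities (4) are unchanged, and so is the bound $\mathbb E_uA_1\le1$. Because $W^n\le D\,\widetilde W^n$, each of the other three mean bounds loses at most a factor $D$.

Now apply Jensen's and Markov's inequalities to the variables $A_i/D$. Each bound in (5) and (6) loosens by at most $(1+\lambda^{-1})\log D\le3n\theta$. The final deviation therefore grows by at most $6n\theta\le3bn\theta$. $\square$

**Corollary 4.** *Let $n\ge2$ and $\varepsilon=n^{-1/(ab+1)}$. Let $T$ be admissible with finitely many values. There are an admissible $U$ that determines $T$, with*
$$\log|\mathcal U|\le\log|\mathcal T|+O\big(l\,n\,\varepsilon\log(1/\varepsilon)\big),$$
*and a set $\widetilde{\mathcal U}\subseteq\mathcal U$ of probability at least $1-2^{-n\varepsilon}$, with the following property. Put $\nu=7b\sqrt\varepsilon+n^{-1}\log|\mathcal U|$. For all $u\in\widetilde{\mathcal U}$, all $j$ and all $W$, the following hold together with $\mathbb P_u$-probability at least $1-5\cdot2^{-n\varepsilon}$:*

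- (a) $|h(Y_W|M_j,u)-H_u(Y_W|M_j)|\le n\nu$;
- (b) $|h(M_j|u)-h(M_j)|\le n\nu$;
- (c) $|h(M_j|u)-H_u(M_j)|\le n\nu$ *(the stable case), or* $h(M_j|u)\ge n^2-n\nu$ *(the saturated case). Which case applies depends only on $(u,j)$.*

*Proof.* Take $V$ from Theorem 3 with $\alpha=\varepsilon$, and put
$$Q_j=\min(\lfloor h(M_j)\rfloor,n^2),\qquad U=(T,V,Q_1,\dots,Q_l).$$
This $U$ is admissible because it is a function of $T$, $X$ and the messages. The size bound follows from $\varepsilon^{-ab}=n\varepsilon\ge1$ and $\log(n^2+1)\le3(ab+1)\log(1/\varepsilon)$.

Let $\widetilde{\mathcal U}=\{u:h(u)\le\log|\mathcal U|+n\varepsilon\}$. Its complement has probability at most $2^{-n\varepsilon}$. For $u\in\widetilde{\mathcal U}$,
$$1+n\varepsilon+h(u)\le6bn\sqrt\varepsilon+h(u)\le n\nu .$$
So, by Theorem 3, (a) fails with probability less than $4\cdot2^{-n\varepsilon}$.

Put $\Delta=h(M_j|u)-h(M_j)$. Then $\Delta\ge-h(u)$ and $\mathbb E_u2^\Delta\le1$. Hence $-h(u)\le\mathbb E_u\Delta\le0$, and $\Delta\le n\varepsilon$ except with probability less than $2^{-n\varepsilon}$. On the event $\Delta\le n\varepsilon$, (b) holds.

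If $u$ has $Q_j<n^2$, then $h(M_j)$ lies in a fixed interval of length 1. On the same event we then have $|h(M_j|u)-H_u(M_j)|\le1+n\varepsilon+h(u)$. If $u$ has $Q_j=n^2$, then $h(M_j|u)\ge n^2-h(u)$. This proves (c). $\square$

Corollary 15 of [1] is this statement with 8 in place of 5, with exceptional probability $O(l2^{-n\varepsilon})$, and with
$$\nu=O\big(n^{-1}\log|\mathcal T|+l\sqrt\varepsilon\log(1/\varepsilon)\big).$$
Our $\nu$ satisfies this bound, since $\log(1/\varepsilon)\ge1/(ab+1)$. For uniform $M_j$, that corollary asserts the stable case with $\log|\mathcal M_j|$ in place of $H_u(M_j)$, which is exactly (b).

## 5. Remarks

**A single stable set.** The intermediate result [1, Theorem 10] also follows from Section 3. Take $M$ constant and let $v$ be the most likely value of $V$. The input set $\{V=v\}$ has probability at least $\alpha$. Put $\rho=\min\{(v+1)n\theta,\ n\log b\}$. For admissible $U$ and any $u$ with $\mathbb P_u(V=v)=1$,
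$$\mathbb P_u\big(|h(Y|u)-\rho|>3bn\sqrt\alpha+h(u)\big)<3\cdot2^{-n\alpha}.$$
Indeed, now $A_4\le1$, so by (4) the lower tail needs Markov's inequality only for $A_3$. For the upper tail, use $A_1$ and $A_2$ if $\rho=(v+1)n\theta$, and use $\mathbb E_u2^Z\le b^n$ otherwise.

**The order $\sqrt\alpha$ is optimal.** Let $X$, $M$ and $U$ be constant, and let $Y$ have independent Bernoulli$(1/3)$ coordinates. Then $h(Y)-H(Y)=B-n/3$, where $B$ is the number of ones. For fixed $0<\delta<2/3$, the standard binomial tail estimate gives $\mathbb P(B-n/3>n\delta)=2^{-n(I+o(1))}$, where
$$I=D_{\mathrm{KL}}\big(\tfrac13+\delta\,\big\|\,\tfrac13\big)\le\tfrac92\delta^2\log e\le7\delta^2 .$$
So a deviation bound $n\delta$ in (1), valid for fixed $\alpha$ and all large $n$, requires $\delta\ge\sqrt{\alpha/7}$.

**The coefficient of $h(u)$ is optimal.** Let $Y=X$ be uniform on $\{0,1\}^n$, with $M$ constant. Any function $V$ of $X$ with $2^{o(n)}$ values has a level set $C$ of size $2^{n-o(n)}$. Fix $x_0\in C$ and a constant $c>0$. Let $U$ equal a new symbol $u$ with probability 1 when $X=x_0$, and with probability $c/(|C|-1)$ when $X\in C\setminus\{x_0\}$. Otherwise let $U=V$.

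Then $U$ is admissible and determines $V$, and
$$h(u)=n-\log(1+c),\qquad H_u(Y)=\tfrac{c}{1+c}\,n-o(n).$$
With $\mathbb P_u$-probability $1/(1+c)$ we have $h(Y|u)=\log(1+c)$. A deviation bound $n\delta+\kappa h(u)$ therefore requires $\delta+\kappa\ge c/(1+c)$ for every $c$. If $\delta\to0$ as $\alpha\to0$, this forces $\kappa\ge1$.
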